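\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}_{\mathbf{a}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HRH}{\mathrm{HRH}^*}
\newcommand{\sumc}{\sum_{c\in(\Z/q\Z)^*}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

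\begin{document}

\begin{abstract}
Frei, Koymans and Sofos counted the representations of an odd integer $n$ as a sum of three primes with prescribed primitive roots. We prove an asymptotic formula for the representations in which one prime is at most $H$, valid as soon as $H/(\log n)^2\to\infty$. That prime can therefore be taken to be $O((\log n)^2)$, which matches the best known bound for gaps between sums of two unrestricted primes. We also sharpen their error term, and show that sharpening it further is essentially equivalent to sharpening Hooley's theorem on Artin's conjecture. The only hypothesis is the Riemann hypothesis for certain Dedekind zeta functions, proofs of which have recently been announced.
\end{abstract}

\title[Given primitive roots and one very small prime]{Vinogradov's theorem with given primitive roots and one very small prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
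\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How small can the least summand be when a large integer $n\equiv 3 \pmod{12}$ is written as a sum of three primes with primitive root $27$? That such representations exist at all was shown, conditionally, by Frei, Koymans and Sofos~\cite{FKS}. Call an integer \emph{admissible} if it is neither $-1$ nor a square. For a triple $\ba=(a_1,a_2,a_3)$ of admissible integers put
\[
R_\ba(n,H):=\sum_{\substack{p_1+p_2+p_3=n,\ p_3\leq H\\ \forall i:\ \F_{p_i}^*=\langle a_i\rangle}}\ \prod_{i=1}^3\log p_i .
\]
The main theorem of~\cite{FKS} states that
\begin{equation}\label{eq:FKS}
R_\ba(n,n)=\cA(n)n^2+o(n^2),
\end{equation}
provided that the Dedekind zeta functions of the fields $\Q(\zeta_k,a_i^{1/k})$, with $k$ square-free, satisfy the Riemann hypothesis. The factor $\cA(n)\geq0$ is recalled in~\S\ref{s:factor}. If all Hecke $L$-functions of these fields satisfy the Riemann hypothesis, the error term becomes $O(n^2(\log n)^{-\beta})$ for each $\beta<1$, see~\cite[Th.~1.3]{FKS}.

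We use a hypothesis that lies between these two. Let $\HRH(a)$ be the statement that
\begin{quote}
the Riemann hypothesis holds for the Dedekind zeta function of $\Q(\zeta_q,\zeta_k,a^{1/k})$, for every $q\in\N$ and every square-free $k\in\N$.
\end{quote}
Proofs of the Riemann hypothesis for all Dedekind zeta functions have recently been announced, see~\cite[Th.~1.1]{ERH} and the references there. Granting this, everything below is unconditional. We have not checked those proofs, so we keep the hypothesis in our statements.

Our main theorem lowers the range of $p_3$ in~\eqref{eq:FKS} from $n$ to just above $(\log n)^2$.

\begin{theorem}\label{thm:main}
Let $a_1,a_2,a_3$ be admissible and assume $\HRH(a_i)$ for $i=1,2,3$. Let $n\geq2$ and $H\leq n$ be integers such that $Y:=H/(\log n)^2\geq16$. Then
\[
R_\ba(n,H)=\cA(n)\,(2nH-H^2)+O_\ba\Big(nH\,\frac{\log\log Y}{\log Y}\Big).
\]
\end{theorem}

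\begin{corollary}\label{cor:small}
Under the same assumptions on $\ba$ there is a constant $C=C(\ba)$ such that every odd $n\geq C$ with $\cA(n)>0$ can be written as
\[
n=p_1+p_2+p_3,\qquad \F_{p_i}^*=\langle a_i\rangle,\qquad p_3\leq C(\log n)^2 .
\]
For $\ba=(2,2,2)$ this covers all large odd $n$, and for $\ba=(27,27,27)$ all large $n\equiv3\pmod{12}$.
\end{corollary}

The case $H=n$ of Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:D}
D_\ba(n):=R_\ba(n,n)-\cA(n)n^2\ll_\ba n^2\,\frac{\log\log n}{\log n},
\end{equation}
which improves on both error terms in~\cite{FKS}. Our second theorem gives a power saving on one side and identifies the obstacle on the other. Let $\mathcal L_a>0$ be the density in Artin's conjecture and put
\[
E_a(x):=\sum_{p\leq x,\ \F_p^*=\langle a\rangle}\log p-\mathcal L_ax,\qquad E_\ba(x):=\sum_{i=1}^3|E_{a_i}(x)|.
\]

\begin{theorem}\label{thm:error}
Let $a_1,a_2,a_3$ be admissible and assume $\HRH(a_i)$ for $i=1,2,3$. For $n\geq16$ we have $D_\ba(n)\leq O_\ba(n^{2-1/13})$. Moreover,
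\[
|D_\ba(n)|\ll_\ba nE_\ba(n)\log\log n+n^{2-1/13}
\quad\text{and}\quad
nE_\ba(n)\ll_\ba\max_{m\leq3n}|D_\ba(m)|+n^{2-1/13}.
\]
\end{theorem}

We next compare these results with the literature and say where they stop.

\subsection{Artin's conjecture}
Hooley's conditional proof of Artin's conjecture~\cite{Hooley} gives $E_a(x)\ll x\log\log x/\log x$. We know of no better bound for any fixed $a$. By Theorem~\ref{thm:error}, one cannot replace the right side of~\eqref{eq:D} by $o(n^2\log\log n/\log n)$ without improving on Hooley, and a power saving for $D_\ba$ is equivalent to a power saving for $E_\ba$. We prove neither.

Frei and Tinkov\'a~\cite{FT} extended~\eqref{eq:FKS} to all systems of linear forms of finite complexity. Their error term is qualitative, and so gives no asymptotic formula in a thin region such as ours.

\subsection{Ternary Goldbach with a small prime}
For unrestricted primes, Cai~\cite{Cai} showed with no hypothesis that one summand in Vinogradov's theorem can be taken below $n^{11/400+\epsilon}$. See Harm~\cite{Harm} for recent work on this problem. It is closely tied to the distribution of Goldbach numbers, that is, sums of two odd primes. On the Riemann hypothesis, K\'atai~\cite{Katai} and Montgomery and Vaughan~\cite{MV} proved that $[x,x+C(\log x)^2]$ contains a Goldbach number. Pintz~\cite{Pintz} has recently shown that at least $2.8\%$ of the even integers in such an interval are Goldbach numbers. On the generalised Riemann hypothesis, Kaczorowski, Perelli and Pintz~\cite{KPP} proved that almost all even integers in $[x,x+H]$ are Goldbach numbers if $H/(\log x)^6\to\infty$.

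Corollary~\ref{cor:small} implies the gap bound of K\'atai and Montgomery--Vaughan. One expects the asymptotic formula for $R_\ba(n,H)$ to hold whenever $H\to\infty$, and we fall short of that. Any extension to some $H=o((\log n)^2)$ would improve the order of the known bound for gaps between Goldbach numbers. As far as we know, the range in Theorem~\ref{thm:main} has not appeared in the literature even for three unrestricted primes, see Remark~\ref{rem:classical}.

\subsection{The factor $\cA(n)$}\label{s:factor}
For square-free $k$ and $q\in\N$ let $G_{a,k}:=\Q(\zeta_k,a^{1/k})$ and $F_{a,q,k}:=G_{a,k}(\zeta_q)$. Let $B_{a,q,k}\subset(\Z/q\Z)^*$ be the image of $\mathrm{Gal}(F_{a,q,k}/G_{a,k})$. For $\gcd(c,q)=1$ define
\[
\gamma_{a,k}(c/q):=\frac1{[F_{a,q,k}:\Q]}\sum_{b\in B_{a,q,k}}\e(bc/q),\qquad
\gamma_a(c/q):=\sum_{k=1}^\infty\mu(k)\gamma_{a,k}(c/q).
\]
Then $\mathcal L_a=\gamma_a(0)$, and the definition in~\cite[\S1.3]{FKS} reads
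\begin{equation}\label{eq:A}
\cA(n)=\frac12\sum_{q=1}^\infty\ \sumc\e(-cn/q)\prod_{i=1}^3\gamma_{a_i}(c/q).
\end{equation}
The order of summation is immaterial by Lemma~\ref{lem:tail}.

\subsection{A transference inequality}
The usual treatment of the minor arcs applies Parseval's identity to $p_1$ and $p_2$. This loses a factor $\log n$, which must be recovered from the very short sum over $p_3$, and that forces $H$ to be a larger power of $\log n$ than ours. The next theorem removes the loss. It needs no hypothesis.

Let $\theta(m):=\log m$ if $m$ is prime and $\theta(m):=0$ otherwise. For $g:\{1,\dots,H\}\to\mathbb C$, extended by zero, put
\[
\widehat g(\alpha):=\sum_hg(h)\e(h\alpha),\qquad
\|g\|_r:=\Big(\frac1H\sum_h|g(h)|^r\Big)^{1/r},\qquad
\|g\|_U:=\Big(\frac1{H^3}\int_0^1|\widehat g|^4\Big)^{1/4}.
\]

\begin{theorem}\label{thm:transfer}
Let $\epsilon>0$, let $n\geq3$ and $H$ be integers with $(\log n)^{1+\epsilon}\leq H\leq n$, and let $\exp(-(\log H)^{1/3})\leq\eta\leq1/2$. If $|f_1|,|f_2|\leq\theta$, $\|g\|_2\leq1$ and $\|g\|_U\leq\eta$, then
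\[
\cT(g):=\frac1{nH}\sum_{h\leq H}g(h)\,(f_1*f_2)(n-h)\ll_\epsilon\eta\,(\log(1/\eta))^4 .
\]
\end{theorem}

This is a generalised von Neumann inequality relative to a sieve majorant, in the spirit of Green and Tao~\cite{GT}. The idea of using such majorants with shifts of polylogarithmic size comes from the work of Tao and Ziegler~\cite{TZ} and Shao~\cite{Shao} on narrow progressions.

\subsection{Structure of the paper}
Theorem~\ref{thm:transfer} is proved in~\S\ref{s:transfer}. In~\S\ref{s:split} we estimate exponential sums over completely split primes, pointwise and in mean square. In~\S\ref{s:hooley} we adapt Hooley's argument to the additive problem. Theorem~\ref{thm:main} and Corollary~\ref{cor:small} are proved in~\S\ref{s:proofmain}, and Theorem~\ref{thm:error} in~\S\ref{s:prooferror}.

\begin{notation}
The letters $p,\ell,\varpi$ denote primes, and $k$ is always square-free. We write $\e(x):=\exp(2\pi ix)$, $\varrho(m):=m/\phi(m)$ and $P(y):=\prod_{p\leq y}p$, and $\tau$ is the divisor function. The symbol $*$ means additive convolution. For a function $w$ on $\R$ we put $\widehat w(\beta):=\int w(x)\e(\beta x)\,\mathrm dx$. Implied constants may depend on $a$, $\ba$ and $\epsilon$.
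\end{notation}

\section{Transference in very short intervals}\label{s:transfer}

\subsection{Averages of $\varrho$}
The upper bound sieve~\cite[Th.~3.11]{HR} gives
\begin{equation}\label{eq:sieve}
(\theta*\theta)(m)\ll m\varrho(m)\qquad(m\geq1).
\end{equation}
We need to average this over intervals of logarithmic length.

\begin{lemma}\label{lem:rho}
Let $N\geq3$, $\delta>0$, $A\in\N$ and $z\geq1$.
\begin{enumerate}
\item If $1\leq m\leq N$ and $D\geq(\log N)^\delta$, then $\varrho(m)\ll_\delta\sum_{d\mid m,\,d\leq D}1/d$.
\item If $J\subset[-N,N]$ is a set of at least $\log N$ consecutive integers, then
\[
\sum_{0\neq m\in J}\varrho(|m|)^A\ll_A|J|,\qquad
\sum_{0\neq m\in J}\ \sum_{p\mid m,\ p>z}\frac1p\ll\frac{|J|}z+\log N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The integer $m$ has $O(\log N)$ prime factors, so
\[
\sum_{p\mid m,\ p>\sqrt D}\frac1p\leq\sum_{\sqrt D<p\leq\log N}\frac1p+O(1)\ll_\delta1 .
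\]
Hence $\varrho(m)\ll_\delta\sum_{d\mid m'}1/d$, where $m':=\gcd(m,P(\sqrt D))$. Since $\sum_{p\leq t}(\log p)/p\leq\log t$ for $t\geq1$,
\[
\sum_{d\mid m'}\frac{\log d}d=\sum_{d\mid m'}\frac1d\ \sum_{p\mid m'}\frac{\log p}{p+1}\leq\frac{\log D}2\sum_{d\mid m'}\frac1d .
\]
The divisors $d>D$ therefore account for at most half of $\sum_{d\mid m'}1/d$.

(2) Apply (1) with $D=|J|^{1/A}$. The first sum is then
\[
\ll_A\sum_{d_1,\dots,d_A\leq D}\frac{|J|}{d_1\cdots d_A\,\mathrm{lcm}(d_1,\dots,d_A)}\leq|J|\,\zeta(1+1/A)^A .
\]
In the second sum, a prime $p\leq|J|$ contributes at most $2|J|/p^2$. The primes $p>|J|$ contribute $O(|J|^{-1}\log N)$ for each $m$.
\end{proof}

\subsection{Correlations of a majorant}
Let $n,H,\epsilon$ be as in Theorem~\ref{thm:transfer} and write $L:=\log n$. Let $z$ be large in terms of $\epsilon$, with $z\leq\exp(24(\log H)^{1/3})$. Then $H$ and $n$ are large as well, and
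\begin{equation}\label{eq:zsmall}
L(\log L)^3/H\leq1/z,\qquad z<z':=n^{1/(2\log z)} .
\end{equation}
Put
\[
V:=\prod_{z<p\leq z'}(1-1/p)\asymp(\log z)^2/L .
\]
For $x\in\Z$ let $\nu(x):=V^{-1}$ if $x$ has no prime factor in $(z,z']$, and $\nu(x):=0$ otherwise. The function $\nu$ is even, and
\begin{equation}\label{eq:major}
\theta(x)\ll(\log z)^2\nu(x)\qquad(z'<x\leq n).
\end{equation}

\begin{lemma}\label{lem:corr}
Let $t\in\{2,4\}$. Let $b_1,\dots,b_t$ be independent random variables, each uniform on a set of at least $H$ consecutive integers in $[-n,n]$. Then
\[
\EE\,\Big|\frac1{2n+1}\sum_{|x|\leq n}\prod_{i=1}^t\nu(x+b_i)-1\Big|\ll z^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\omega_p$ be the number of classes modulo $p$ occupied by the $b_i$. We use the fundamental lemma of the sieve~\cite[Lemma~6.3]{IK} in dimension $4$ and at level $\sqrt n$. Its relative error is $O(\exp(-s))$ with $s=\log\sqrt n/\log z'=\log z$, and the remainder terms total $O(n^{2/3})$. The average over $x$ thus equals $\mathfrak S(1+O(1/z))+O(1/z)$, where
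\[
\mathfrak S:=\prod_{z<p\leq z'}(1-\omega_p/p)(1-1/p)^{-t}.
\]
It suffices to prove that $\EE|\mathfrak S-1|\ll z^{-1/2}$. For upper bounds we use $1-\omega_p/p\leq(1-1/p)^{\omega_p}$.

The $b_i$ take exactly $j<t$ distinct values with probability $O(H^{j-t})$. In that case $\mathfrak S$ is at most $V^{j-t}$ times the product of $\varrho$ over the positive differences of these values. Hence $\mathfrak S\ll L^{t-j}(\log L)^3$, and by~\eqref{eq:zsmall} these cases contribute $O(1/z)$.

If the $b_i$ are distinct, then $1-O(1/z)\leq\mathfrak S\leq\exp(\kappa)$, where
\[
\kappa:=\sum_{i<i'}\ \sum_{p\mid b_i-b_{i'},\ p>z}\log\frac p{p-1}.
\]
Thus $|\mathfrak S-1|\ll1/z+\kappa\exp(\kappa)$. Put $\kappa:=0$ if the $b_i$ are not distinct. Lemma~\ref{lem:rho}(2), with $N=2n$, gives $\EE\kappa\ll1/z+L/H\ll1/z$. For distinct $b_i$ we have $\exp(3\kappa)\leq\sum_{i<i'}\varrho(|b_i-b_{i'}|)^{18}$, so the same lemma gives $\EE\exp(3\kappa)\ll1$. By Cauchy's inequality,
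\[
\EE\,\kappa\exp(\kappa)\leq(\EE\kappa)^{1/2}(\EE\exp(3\kappa))^{1/2}\ll z^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:transfer}}
For every function $g$ on $\{1,\dots,H\}$ we have
\begin{equation}\label{eq:43}
\cT(g)\ll\|g\|_{4/3}\qquad\text{and}\qquad\|g\|_U\leq\|g\|_{4/3}.
\end{equation}
The first bound follows from H\"older's inequality, \eqref{eq:sieve} and Lemma~\ref{lem:rho}(2) with $A=4$. The second is the Hausdorff--Young inequality. By the first bound we may assume that $\eta$ is small in terms of $\epsilon$.

Since $\|g\|_2\leq1$, the function $g'=g\one_{|g|>\eta^{-2}}$ satisfies $\|g'\|_{4/3}\leq\eta$. By~\eqref{eq:43} we may subtract it from $g$. We then have
\[
|g|\leq\eta^{-2},\qquad\|g\|_2\leq1,\qquad\|g\|_U\leq2\eta .
\]
Take $z:=\eta^{-24}$. Restricting $f_1$ and $f_2$ to $(z',n]$ changes $\cT(g)$ by $O(z'L^2/n)=O(\eta)$. After this restriction, $f_i\ll(\log z)^2\nu$ by~\eqref{eq:major}.

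Fix $1\leq u\leq H$. Every solution of $x_1+x_2+h=n$ in positive integers with $h\leq H$ can be written uniquely as $(x+u,\,n-x-v,\,v-u)$, and then $|x|\leq n$ and $1\leq v\leq2H$. Summing over $u$ gives
\begin{equation}\label{eq:param}
nH^2\,\cT(g)=\sum_{|x|\leq n}\ \sum_{u=1}^H\sum_{v=1}^{2H}f_1(x+u)f_2(n-x-v)g(v-u).
\end{equation}
Let $M_x$ be the $H\times2H$ matrix with entries $\nu(x+u)^{1/2}g(v-u)\nu(x+v-n)^{1/2}$, and put
\[
A_x:=\sum_{u,v}\nu(x+u)\nu(x+v-n),\qquad C_x:=\operatorname{tr}\big((M_xM_x^*)^2\big).
\]
The operator norm of $M_x$ is at most $C_x^{1/4}$. The sum over $u,v$ in~\eqref{eq:param} is therefore $\ll(\log z)^4A_x^{1/2}C_x^{1/4}$, and H\"older's inequality yields
\begin{equation}\label{eq:holder}
nH^2\,\cT(g)\ll(\log z)^4\,n^{1/4}\Big(\sum_{|x|\leq n}A_x\Big)^{1/2}\Big(\sum_{|x|\leq n}C_x\Big)^{1/4}.
\end{equation}
Lemma~\ref{lem:corr} with $t=2$ gives $\sum_xA_x\ll nH^2$. Next, $C_x$ is the sum over $u,u',v,v'$ of
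\[
g(v-u)\overline{g(v-u')}g(v'-u')\overline{g(v'-u)}\ \nu(x+u)\nu(x+u')\nu(x+v-n)\nu(x+v'-n).
\]
Lemma~\ref{lem:corr} with $t=4$ and the bound $|g|\leq\eta^{-2}$ give
\[
\frac1{2n+1}\sum_{|x|\leq n}C_x=\sum_{u,u'=1}^H\Big|\sum_{v\in\Z}g(v-u)\overline{g(v-u')}\Big|^2+O(H^4\eta^{-8}z^{-1/2}).
\]
By Parseval's identity the main term is at most $H\int_0^1|\widehat g|^4=H^4\|g\|_U^4$. The error term is $O(H^4\eta^4)$. Hence $\sum_xC_x\ll nH^4\eta^4$, and~\eqref{eq:holder} becomes $\cT(g)\ll\eta(\log z)^4$. \qed

\section{Exponential sums with splitting conditions}\label{s:split}

Throughout this section $a$ is admissible. Let $\theta_{a,k}$ be the restriction of $\theta$ to the primes that split completely in $G_{a,k}$.

\subsection{Algebraic input}
We quote three facts from~\cite[Lemmas~2.2 and~2.3, and the end of \S2.2]{FKS}. For $\gcd(c,q)=1$ and $F=F_{a,q,k}$,
\begin{equation}\label{eq:alg}
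[F:\Q]\gg k\,\phi(\mathrm{lcm}(q,k)),\qquad
\frac{\log|\mathrm{Disc}(F)|}{[F:\Q]}\ll\log(2qk),\qquad
\sum_{b\in B_{a,q,k}}\e(bc/q)\ll1 .
\end{equation}

\begin{lemma}\label{lem:tail}
For $K\geq1$ we have $\sum_{k\geq K}|\gamma_{a,k}(c/q)|\ll\tau(q)/(\phi(q)K)$.
\end{lemma}

\begin{proof}
Write $k=dk'$ with $d=\gcd(k,q)$. As $k$ is square-free, $\phi(\mathrm{lcm}(q,k))=\phi(q)\phi(k')$. By~\eqref{eq:alg} the sum is
\[
\ll\frac1{\phi(q)}\sum_{d\mid q}\frac1d\sum_{k'\geq K/d}\frac1{k'\phi(k')}\ll\frac1{\phi(q)}\sum_{d\mid q}\frac1d\cdot\frac dK.\qedhere
\]
\end{proof}

Let $\mathcal K$ be a set of square-free integers containing all those up to $K$, and put $\gamma_i:=\sum_{k\in\mathcal K}\mu(k)\gamma_{a_i,k}$. Lemma~\ref{lem:tail} gives
\begin{equation}\label{eq:gamma}
\gamma_i(c/q)\ll q^{-1+\epsilon},\qquad\gamma_i(c/q)-\gamma_{a_i}(c/q)\ll q^{-1+\epsilon}/K .
\end{equation}
Comparing with~\eqref{eq:A}, we see that $\cA(n)\ll1$ and that, for $Q\geq1$,
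\begin{equation}\label{eq:series}
\sum_{q\leq Q}\ \sumc\e(-cn/q)\prod_{i=1}^3\gamma_i(c/q)=2\cA(n)+O(K^{-1}+Q^{-1/2}).
\end{equation}

\subsection{Consequences of $\HRH(a)$}
The elements of $\mathrm{Gal}(F_{a,q,k}/G_{a,k})$ are central in $\mathrm{Gal}(F_{a,q,k}/\Q)$. Under $\HRH(a)$, the effective Chebotarev theorem~\cite[Th.~4]{Serre} and~\eqref{eq:alg} therefore give, for $x\geq2$ and $b\in\Z$,
\begin{equation}\label{eq:cheb}
\#\{p\leq x:\ \theta_{a,k}(p)\neq0,\ p\equiv b\ (\mathrm{mod}\ q)\}
=\frac{\one_{b\in B_{a,q,k}}\,\mathrm{Li}(x)}{[F_{a,q,k}:\Q]}+O(\sqrt x\log(qkx)).
\end{equation}

Fix a smooth non-increasing function $W$ with $W=1$ on $(-\infty,1]$ and $W=0$ on $[2,\infty)$. For $N\geq2$ choose $j_0$ with $2N\leq2^{j_0}<4N$ and put $w_N(x):=W(x/2^{j_0})-W(x)$. Then $w_N$ is supported in $[1,8N]$ and equals $1$ on $[2,2N]$.

The first estimate below is essentially~\cite[Lemma~2.9]{FKS}. The second extends to split primes a mean square bound that goes back to Selberg~\cite{Selberg}, and in Fourier form to Languasco and Perelli~\cite{LP}. It is the source of the factor $(\log n)^2$ in Theorem~\ref{thm:main}.

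\begin{lemma}\label{lem:grh}
Assume $\HRH(a)$. Let $N\geq2$, $q,k\leq N^2$ and $\gcd(c,q)=1$. For all $\beta\in\R$,
\begin{equation}\label{eq:point}
\sum_{m\leq N}\theta_{a,k}(m)\e\Big(\frac{cm}q+\beta m\Big)=\gamma_{a,k}(c/q)\sum_{m\leq N}\e(\beta m)+O\big((1+N|\beta|)\sqrt{qN}(\log N)^2\big).
\end{equation}
For all $\xi>0$,
\begin{equation}\label{eq:mean}
\int_{-\xi}^\xi\Big|\sum_m\theta_{a,k}(m)w_N(m)\e\Big(\frac{cm}q+\beta m\Big)-\gamma_{a,k}(c/q)\widehat{w_N}(\beta)\Big|^2\mathrm d\beta\ll q\xi N(\log N)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G_{a,k}$ and $d=[G:\Q]$. For a Dirichlet character $\chi$ modulo $q$, let $\chi_G$ be the primitive Hecke character of $G$ that induces the composite of $\chi$ with the norm. Then $L(s,\chi_G)$ is one of the factors in the decomposition of the zeta function of $F_{a,q,k}$ into Hecke $L$-functions over $G$, so it satisfies the Riemann hypothesis. Its conductor is at most $|\mathrm{Disc}(G)|q^d$. By~\eqref{eq:alg}, the logarithm of its analytic conductor at height $t$ is $O(d\log(N(|t|+2)))$.

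Let $\delta_\chi:=1/d$ if $\chi_G$ is trivial, that is, if $\chi$ is trivial on $B_{a,q,k}$, and let $\delta_\chi:=0$ otherwise. Define $\Lambda_\chi$ by
\[
-\frac{L'}L(s,\chi_G)=d\sum_m\Lambda_\chi(m)m^{-s}.
\]
Then $|\Lambda_\chi|\leq\Lambda$, and $\Lambda_\chi(p)=\chi(p)\theta_{a,k}(p)$ for $p\nmid aqk$. Put
\[
\lambda_\chi:=\frac{\chi(c)}{\phi(q)}\sum_{b\in(\Z/q\Z)^*}\overline{\chi(b)}\e(b/q).
\]
The bound for Gauss sums gives $\sum_\chi|\lambda_\chi|\leq\sqrt q$. Orthogonality gives $\sum_\chi\lambda_\chi\delta_\chi=\gamma_{a,k}(c/q)$, and $\sum_\chi\lambda_\chi\chi(p)=\e(cp/q)$ for $p\nmid q$. Estimating trivially at higher prime powers and at primes dividing $aqk$, we obtain
\[
\sum_{m\leq8N}\Big|\theta_{a,k}(m)\e(cm/q)-\sum_\chi\lambda_\chi\Lambda_\chi(m)\Big|\ll\sqrt{qN}.
\]
This error is acceptable in both estimates. By~\cite[Th.~5.15]{IK} we have $\sum_{m\leq x}\Lambda_\chi(m)=\delta_\chi x+O(\sqrt N(\log N)^2)$ for $x\leq N$, and~\eqref{eq:point} follows by partial summation.

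For $\xi\geq1$, the bound~\eqref{eq:mean} follows from Parseval's identity, so let $\xi<1$. We have $w_N(x)=\sum_Xw_0(x/X)$, where $X=1,2,4,\dots,2^{j_0-1}$ and $w_0(x):=W(x/2)-W(x)$ is supported in $[1,4]$. Let $u$ be a unit vector in $L^2[-\xi,\xi]$ and put $F(x):=w_0(x/X)\widehat u(x)$. By duality, and the triangle inequality over $\chi$ and $X$, it suffices to show that
\begin{equation}\label{eq:dual}
\sum_m\Lambda_\chi(m)F(m)-\delta_\chi\int F\ll\sqrt{\xi X}\log N .
\end{equation}
Put $T:=1+\xi X$ and $M:=\min(1,\sqrt{\xi X})$. For $j=0,1$ the $j$th derivative of $\widehat u$ is $O(\xi^j)$ in $L^2$ and $O(\xi^{j+1/2})$ in $L^\infty$. Hence
\[
\|F\|_{L^2}\ll M,\qquad\|F'\|_{L^2}\ll MT/X .
\]
Let $\widetilde F(s):=\int F(x)x^{s-1}\,\mathrm dx$. We apply Mellin inversion to the sum in~\eqref{eq:dual} and move the contour to $\Re s=1/4$. By~\cite[Prop.~5.7]{IK} and the Riemann hypothesis, both $(L'/L)(1/4+it,\chi_G)$ and the number of zeros with ordinate in $[t,t+1]$ are $O(d\log(N(|t|+2)))$. The left side of~\eqref{eq:dual} is therefore
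\begin{equation}\label{eq:zeros}
\ll\sum_{\sigma\in\{1/4,1/2\}}\ \sum_{j\in\Z}\log(N(|j|+2))\max_{j\leq t\leq j+1}|\widetilde F(\sigma+it)| .
\end{equation}
For either value of $\sigma$ we have
\[
\Phi(t):=X^{-it}\widetilde F(\sigma+it)=\int_0^{\log4}\psi(v)\exp(itv)\,\mathrm dv,\qquad\psi(v):=F(X\exp v)\,(X\exp v)^\sigma .
\]
Here $\psi$ is smooth and supported in $[0,\log4]$, with $\|\psi\|_{L^2}\ll M$ and $\|\psi'\|_{L^2}\ll MT$. Plancherel's theorem gives
\[
\int_\R\big(|\Phi|^2+|\Phi'|^2\big)(1+t^2/T^2)\,\mathrm dt\ll M^2 .
\]
Moreover $\max_{[j,j+1]}|\Phi|^2\ll\int_j^{j+1}(|\Phi|^2+|\Phi'|^2)$. By Cauchy's inequality, \eqref{eq:zeros} is
\[
\ll M\Big(\sum_{j\in\Z}\frac{(\log(N(|j|+2)))^2}{1+j^2/T^2}\Big)^{1/2}\ll M\sqrt T\log N\ll\sqrt{\xi X}\log N.\qedhere
\]
\end{proof}

\section{Combining transference with Hooley's approach}

\subsection{Large prime divisors of the index}\label{s:hooley}
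Let $\theta_a$ be the restriction of $\theta$ to the primes with primitive root $a$. A prime $p\nmid2a$ splits completely in $G_{a,\ell}$ exactly when
\begin{equation}\label{eq:criterion}
\ell\mid p-1\qquad\text{and}\qquad p\mid a^{(p-1)/\ell}-1,
\end{equation}
and it has primitive root $a$ exactly when this fails for every $\ell$. For $y\geq2$ let
\[
\theta_a^y:=\sum_{k\mid P(y)}\mu(k)\theta_{a,k}.
\]
This is the restriction of $\theta$ to the primes that split completely in no $G_{a,\ell}$ with $\ell\leq y$. In particular $0\leq\theta_a^y\leq\theta$.

The next lemma divides the range of $\ell$ as Hooley does in~\cite{Hooley}. In~\cite{FKS} the resulting exceptional primes are removed with H\"older's inequality. We sieve them instead, which gives a bound for each single $m$ and loses nothing in the exponent.

\begin{lemma}\label{lem:hooley}
Let $a$ be admissible and assume $\HRH(a)$. Let $x\geq16$ and $y\geq2$, and put $\Delta:=|\theta_a^y-\theta_a|$ and $\kappa:=1/y+\log\log x/\log x$.
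\begin{enumerate}
\item If $1\leq m\leq x$, then $(\Delta*\theta)(m)\ll\kappa x\varrho(m)$.
\item If $\log n\leq x\leq n$, then
\[
\sum_{h\leq x,\ h<n}\Delta(h)\varrho(n-h)\ll\kappa x\qquad\text{and}\qquad\sum_{h\leq x,\ h<n}\theta(h)\varrho(n-h)\ll x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Write $X:=\log x$. If $p\leq x$, $p\nmid2a$ and $\Delta(p)\neq0$, then~\eqref{eq:criterion} holds for some $\ell$ in one of the ranges
\[
I_1=(y,X^5],\qquad I_2=(X^5,\sqrt xX^{-5}],\qquad I_3=(\sqrt xX^{-5},\sqrt xX^5],\qquad I_4=(\sqrt xX^5,\infty).
\]
By~\eqref{eq:alg} and~\eqref{eq:cheb}, the range $I_2$ accounts for $\ll\sum_{\ell\in I_2}(x/\ell^2+\sqrt xX)\ll xX^{-4}$ primes $p$. The primes arising from $I_4$ divide the non-zero integer $\prod_{j\leq\sqrt xX^{-5}}(a^j-1)$, so they number $O(xX^{-10})$. All these primes, together with those dividing $2a$, contribute $O(xX^{-2})$ to the two sums involving $\Delta$. In (2) we use here that $\varrho(n-h)\ll\log\log n\leq X$.

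For the other two ranges we have
\begin{equation}\label{eq:ell}
\sum_{\ell\in I_1}\frac1{\ell^2}+\sum_{\ell\in I_3}\frac1\ell\ll\kappa
\end{equation}
by Mertens' theorem.

(1) Let $\ell\in I_1$. We sift the integers $m-p$, where $p\leq x$ splits completely in $G_{a,\ell}$, by the primes $\varpi\leq x^{1/10}$ that do not divide $2a\ell m$. If $d\leq x^{1/5}$ is a square-free product of such primes, then $\Q(\zeta_d)$ and $G_{a,\ell}$ have coprime discriminants. By~\eqref{eq:cheb}, the number of our integers divisible by $d$ is
\[
\frac{\mathrm{Li}(x)}{\phi(d)[G_{a,\ell}:\Q]}+O(\sqrt xX).
\]
Selberg's upper bound sieve~\cite[Ch.~3]{HR} now shows that $m-p$ is prime for
\[
\ll\frac x{\ell^2X}\prod_\varpi\Big(1-\frac1{\varpi-1}\Big)+x^{3/4}\ll\frac{x\varrho(m)}{\ell^2X^2}
\]
of these $p$.

Let $\ell\in I_3$ and write $p=\ell t+1$ with $t\leq x/\ell$. Modulo an odd prime $\varpi\leq x^{1/10}$, the polynomial $(\ell t+1)(m-1-\ell t)$ has one root if $\varpi\mid m$ and two roots otherwise. By the same sieve, both factors are prime for $O(x\varrho(m)/(\ell X^2))$ values of $t$. Multiplying both counts by $X^2$ and using~\eqref{eq:ell} proves (1).

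(2) Lemma~\ref{lem:rho}(1) gives
\[
\varrho(n-p)\ll\sum_{d\mid n-p,\ d\leq x^{1/10}}\frac1d .
\]
The second bound now follows from the Brun--Titchmarsh inequality. For the first, we count the $p\leq x$ that satisfy~\eqref{eq:criterion} and $p\equiv n\pmod d$. If $\ell\in I_1$ their number is $\ll x/(X\ell\,\phi(\mathrm{lcm}(d,\ell)))$, by~\eqref{eq:alg} and~\eqref{eq:cheb}. If $\ell\in I_3$ it is $\ll x/(X\ell\phi(d))$, by Brun--Titchmarsh to the modulus $d\ell\leq x^{2/3}$. Multiplying by $X/d$ and summing over $d$ gives $O(x/\ell^2)$ and $O(x/\ell)$ respectively. We conclude by~\eqref{eq:ell}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{s:proofmain}
We have
\[
R_\ba(n,H)=\sum_{h\leq H}\theta_{a_3}(h)\,(\theta_{a_1}*\theta_{a_2})(n-h).
\]
This is $O(nH)$ by~\eqref{eq:sieve} and Lemma~\ref{lem:hooley}(2), so we may assume that $Y$ is large. Put
\[
y:=\log Y,\qquad f_i:=\theta_{a_i}^y,\qquad\gamma_i:=\sum_{k\mid P(y)}\mu(k)\gamma_{a_i,k}.
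\]
There are $2^{\pi(y)}=Y^{o(1)}$ divisors $k$ of $P(y)$, and each is at most $4^y\leq Y^2\leq H^2$. Let $\cT$ be defined by $f_1,f_2$ as in Theorem~\ref{thm:transfer}. We regard $f_3$ as a function on $\{1,\dots,H\}$.

\smallskip
\emph{Step 1: finitely many splitting conditions.} With $\Delta_i:=|f_i-\theta_{a_i}|$ we have
\[
|R_\ba(n,H)-nH\,\cT(f_3)|\leq\sum_{h\leq H}\Delta_3(h)(\theta*\theta)(n-h)+\sum_{h\leq H}\theta(h)\big((\Delta_1+\Delta_2)*\theta\big)(n-h).
\]
Apply~\eqref{eq:sieve}, Lemma~\ref{lem:hooley}(1) with $x=n$, and Lemma~\ref{lem:hooley}(2) with $x=H$. Since $16\leq Y\leq H\leq n$, we get
\begin{equation}\label{eq:step1}
R_\ba(n,H)=nH\,\cT(f_3)+O\Big(nH\frac{\log\log Y}{\log Y}\Big).
\end{equation}

\smallskip
\emph{Step 2: a periodic model for the small prime.} For $1\leq h\leq H$ let
\[
g_Q(h):=\sum_{q\leq Q}\ \sumc\gamma_3(c/q)\e(-ch/q).
\]
Put $Q_j:=2^jy^{10}$, and let $J\geq0$ be minimal with $Q_J\geq(\log H)^{10}$. Then $Q_J\leq2(\log H)^{10}$. We decompose
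\[
f_3=g_{Q_0}+\sum_{j=0}^Jr_j,\qquad r_j:=g_{Q_{j+1}}-g_{Q_j}\quad(j<J),\qquad r_J:=f_3-g_{Q_J}.
\]
We claim that
\begin{equation}\label{eq:pieces}
\|r_j\|_2\ll Q_j^{1/20},\qquad\sup_\alpha|\widehat{r_j}(\alpha)|\ll HQ_j^{-19/20}\qquad(0\leq j\leq J).
\end{equation}

For $j<J$, the function $r_j$ has $O(Q_j^2)$ frequencies, spaced $\gg Q_j^{-2}$ apart modulo $1$. Their coefficients are $O(Q_j^{-19/20})$ by~\eqref{eq:gamma}. Summing geometric series gives
\[
\|r_j\|_2^2\ll Q_j^{1/10}+Q_j^6/H,\qquad\widehat{r_j}(\alpha)\ll HQ_j^{-19/20}+Q_j^4,
\]
which suffices. In the same way $\|g_{Q_J}\|_2\ll Q_J^{1/20}$. Since $\|f_3\|_2\ll(\log H)^{1/2}\leq Q_J^{1/20}$, the first bound in~\eqref{eq:pieces} also holds for $j=J$.

For the second, use Dirichlet's theorem to write $\alpha=c/q+\beta$ with $\gcd(c,q)=1$, $q\leq H^{2/3}$ and $|\beta|\leq q^{-1}H^{-2/3}$. Summing~\eqref{eq:point} over $k\mid P(y)$, with $N=H$, gives
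\[
\widehat{f_3}(\alpha)=\gamma_3(c/q)\sum_{h\leq H}\e(\beta h)+O(H^{6/7}).
\]
Any other fraction with denominator at most $Q_J$ is at distance at least $1/(2qQ_J)$ from $\alpha$ modulo $1$. Hence
\[
\widehat{g_{Q_J}}(\alpha)=\one_{q\leq Q_J}\,\gamma_3(c/q)\sum_{h\leq H}\e(\beta h)+O(H^{2/3}Q_J^3).
\]
Subtracting, and using~\eqref{eq:gamma} when $q>Q_J$, completes the proof of~\eqref{eq:pieces}.

Parseval's identity gives $\|g\|_U^4\leq H^{-2}\|g\|_2^2\sup|\widehat g|^2$ for every $g$. If $C$ is a large constant, Theorem~\ref{thm:transfer} therefore applies to $r_j/(CQ_j^{1/20})$ with $\eta=Q_j^{-1/2}$. It gives $\cT(r_j)\ll Q_j^{-1/3}$. Summing over $j$,
\begin{equation}\label{eq:step2}
\cT(f_3)=\cT(g_{Q_0})+O(1/y).
\end{equation}

\smallskip
\emph{Step 3: the main term.} Substituting $m=n-h$ gives
\begin{equation}\label{eq:expand}
nH\,\cT(g_{Q_0})=\sum_{q\leq Q_0}\ \sumc\gamma_3(c/q)\e(-cn/q)\,\Sigma(c/q),
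\end{equation}
where
\[
\Sigma(c/q):=\sum_{n-H\leq m<n}(f_1*f_2)(m)\,\e(cm/q).
\]
Fix $c/q$ with $q\leq Q_0$. Let $H_1:=HY^{-1/2}=Y^{1/2}(\log n)^2$, and let $\Psi$ be the convolution on $\R$ of $\one_{[n-H,n]}$ with $H_1^{-1}\one_{[0,H_1]}$. Then $\Psi$ is supported in $[0,2n]$, it agrees with $\one_{[n-H,n]}$ outside two intervals of length $H_1$, and
\[
\widehat\Psi(\beta)\ll H(1+H_1|\beta|)^{-2}.
\]
By~\eqref{eq:sieve} and Lemma~\ref{lem:rho}(2), replacing the range of $m$ in $\Sigma(c/q)$ by the weight $\Psi(m)$ costs $O(nH_1)$. Put $w:=w_n$ and define $U_i$ by
\[
S_i(\beta):=\sum_mf_i(m)w(m)\e\Big(\frac{cm}q+\beta m\Big)=\gamma_i(c/q)\widehat w(\beta)+U_i(\beta).
\]
As $w=1$ on $[2,2n]$, Fourier inversion gives
\[
\Sigma(c/q)=\int_\R S_1(\beta)S_2(\beta)\widehat\Psi(-\beta)\,\mathrm d\beta+O(nH_1).
\]
We have $\int|\widehat w|^2|\widehat\Psi|\ll nH$. From~\eqref{eq:mean} with $N=n$,
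\[
\int_\R|U_i|^2|\widehat\Psi|\ll H\sum_{j\geq0}4^{-j}\int_{|\beta|\leq2^j/H_1}|U_i|^2\ll4^{\pi(y)}q\,nH\,\frac{(\log n)^2}{H_1}\ll nHY^{-2/5}.
\]
By Cauchy's inequality, the terms involving $U_1$ or $U_2$ contribute $O(nHY^{-1/5})$ to $\Sigma(c/q)$. Since $(w*w)(t)=t+O(1)$ for $0\leq t\leq2n$, we also have
\[
\int_\R\widehat w(\beta)^2\widehat\Psi(-\beta)\,\mathrm d\beta=\int_\R(w*w)(t)\Psi(t)\,\mathrm dt=nH-\frac{H^2}2+O(nH_1).
\]
It follows that
\[
\Sigma(c/q)=\gamma_1(c/q)\gamma_2(c/q)(nH-H^2/2)+O(nHY^{-1/5}).
\]
We insert this into~\eqref{eq:expand}, which has $O(y^{20})$ terms, and apply~\eqref{eq:series} with $K=y$ and $Q=Q_0$. The result is
\[
nH\,\cT(g_{Q_0})=\cA(n)(2nH-H^2)+O(nH/y).
\]
Together with~\eqref{eq:step1} and~\eqref{eq:step2}, this proves Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Corollary~\ref{cor:small}]
By~\cite[Th.~1.5]{FKS} we have $\cA(n)\gg1$ whenever $\cA(n)>0$. Take $H=\lfloor C_0(\log n)^2\rfloor$ with $C_0$ large in terms of $\ba$. For large $n$ we have $H\leq n$, so $2nH-H^2\geq nH$, and Theorem~\ref{thm:main} gives $R_\ba(n,H)>0$. By~\cite[Th.~1.7]{FKS}, the factor $\cA(n)$ is positive in the two cases named.
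\end{proof}

\begin{remark}\label{rem:classical}
Steps 2 and 3 also apply with $f_i=\theta$ and $\gamma_i(c/q)=\mu(q)/\phi(q)$, using only the case $k=1$ of Lemma~\ref{lem:grh}. Under the Riemann hypothesis for Dirichlet $L$-functions they give, in the range of Theorem~\ref{thm:main},
\[
\sum_{\substack{p_1+p_2+p_3=n\\ p_3\leq H}}\ \prod_{i=1}^3\log p_i=\mathfrak S_3(n)\Big(nH-\frac{H^2}2\Big)+O\Big(\frac{nH}{\log Y}\Big),
\]
where $\mathfrak S_3(n)$ is Vinogradov's singular series.
\end{remark}

\subsection{The proof of Theorem~\ref{thm:error}}\label{s:prooferror}
We may assume that $n$ is large. Put $N:=3n$ and $K:=N^{1/12}$, and define
\[
f_i:=\theta_{a_i}^K,\qquad\widetilde f_i:=\sum_{k\leq K}\mu(k)\theta_{a_i,k},\qquad\gamma_i:=\sum_{k\leq K}\mu(k)\gamma_{a_i,k},
\]
where $f_i$ and $\widetilde f_i$ are restricted to $[1,N]$. If $p$ splits completely in $G_{a_i,k}$ then $k\mid2(p-1)$, so $\widetilde f_i\ll N^\epsilon$.

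If $f_i(p)\neq\widetilde f_i(p)$, then $p$ splits completely in $G_{a_i,k}$ for some $k\mid P(K)$ with $k>K$. Passing to a divisor, we may take $K<k\leq K^2$. By~\eqref{eq:alg} and~\eqref{eq:cheb} there are $O(N/K+K^2\sqrt N\log N)$ such primes. Hence
\begin{equation}\label{eq:l1}
\sum_{m\leq N}|f_i(m)-\widetilde f_i(m)|\ll N^{11/12+\epsilon}.
\end{equation}

Take the Farey dissection of order $Q:=\lfloor N^{2/3}\rfloor$. The arc around $c/q$ extends on each side by a length between $1/(2qQ)$ and $1/(qQ)$. For $\alpha=c/q+\beta$ on this arc put
\[
S_i(\alpha):=\sum_{m\leq N}\widetilde f_i(m)\e(m\alpha),\qquad T_i(\alpha):=\gamma_i(c/q)v(\beta),\qquad v(\beta):=\sum_{m\leq N}\e(m\beta).
\]
By~\eqref{eq:point} we have $S_i-T_i\ll KN^{5/6+\epsilon}=N^{11/12+\epsilon}$ everywhere. By Parseval's identity and~\eqref{eq:gamma}, both $\int_0^1|S_i|^2$ and $\int_0^1|T_i|^2$ are $O(N^{1+\epsilon})$. Therefore
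\[
\int_0^1|S_1S_2S_3-T_1T_2T_3|\ll N^{23/12+\epsilon}.
\]
For $1\leq m\leq N$, the integral of $v(\beta)^3\e(-m\beta)$ over the arc around $c/q$ equals
\[
\binom{m-1}2+O\big(\min(qQ,N)^2\big)=\frac{m^2}2+O(NqQ).
\]
By~\eqref{eq:gamma} these errors contribute $O(N^{5/3+\epsilon})$ in total. Using~\eqref{eq:series} and~\eqref{eq:l1}, we arrive at
\begin{equation}\label{eq:power}
(f_1*f_2*f_3)(m)=\cA(m)m^2+O(N^{23/12+\epsilon})\qquad(m\leq N).
\end{equation}
Similarly, \eqref{eq:point} with $q=1$ and $\beta=0$, together with~\eqref{eq:gamma} and~\eqref{eq:l1}, gives
\begin{equation}\label{eq:power1}
\sum_{m\leq n}f_i(m)=\mathcal L_{a_i}n+O(N^{11/12+\epsilon}).
\end{equation}

Both formulas remain true if we redefine $f_i(2):=\log2$, and then $\theta_{a_i}\leq f_i\leq\theta$ on $[1,N]$. Consequently the quantities
\begin{align*}
Z(m)&:=(f_1*f_2*f_3)(m)-R_\ba(m,m)=-D_\ba(m)+O(N^{23/12+\epsilon}),\\
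Z_i&:=\sum_{m\leq n}\big(f_i(m)-\theta_{a_i}(m)\big)=-E_{a_i}(n)+O(N^{11/12+\epsilon})
\end{align*}
are non-negative. Choose $\epsilon<1/12-1/13$. The inequality $Z(n)\geq0$ gives the first assertion of the theorem. By~\eqref{eq:sieve} we have $Z(n)\ll(Z_1+Z_2+Z_3)\,n\log\log n$, which gives the second. Finally, \eqref{eq:power1} shows that for each $i$
\[
\sum_{m\leq3n}Z(m)\geq Z_i\prod_{j\neq i}\ \sum_{m\leq n}f_j(m)\gg n^2Z_i ,
\]
and this gives the third. \qed

\end{document}
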